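\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

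\begin{document}
\title[Indecomposability of twisted surfaces]{Semi-orthogonal indecomposability of twisted derived categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every twisted derived category of a surface with nef canonical bundle and $p_g+q>0$ is semi-orthogonally indecomposable. When $p_g=q=0$ the answer depends on the Brauer class. We determine it for elliptic surfaces whose multiple fibres have smooth reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex surface with $K_X$ nef. If $p_g(X)=q(X)=0$, then $\OO_X$ is exceptional, so $D^b(X)$ has a non-trivial semi-orthogonal decomposition (SOD). Okawa conjectured that $D^b(X)$ is indecomposable in all other cases \cite[Conjecture 1.8]{o2}. After the work of Kawatani--Okawa \cite{ko} and Okawa \cite{o2}, the proof was completed by Pirozhkov \cite{p}.

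The same question arises for the derived category $D^b(X,\alpha)$ of coherent sheaves twisted by a class $\alpha\in\Br(X)$. Kawatani and Okawa extended their partial results to this setting \cite[Section 6]{ko}. For surfaces of general type they assume that $p_g>1$ and that the curves in the canonical base locus form negative definite configurations. Our first theorem removes these assumptions.

\begin{theo}\label{forms}
Let $X$ be a smooth projective complex surface with $p_g(X)>0$ or $q(X)>0$, and let $\alpha\in\Br(X)$. Then $D^b(X,\alpha)$ has no non-trivial SOD if and only if $K_X$ is nef.
\end{theo}

The case $p_g=q=0$, which is immediate for $\alpha=0$, becomes the difficult one. There are no twisted line bundles when $\alpha\neq0$, so the obvious decompositions disappear. The obstructions of \cite{ko}, which come from $H^0(X,\omega_X)$ and $\Pic^0(X)$, are absent as well. We show that both answers occur.

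Let $f\colon X\to\PP^1$ be a relatively minimal projective elliptic surface with $p_g=q=0$ and multiple fibres $m_1F_1,\dots,m_kF_k$. In Section \ref{elliptic} we describe an isomorphism
\[
\inv\colon\Br(X)\longrightarrow\Gamma:=\Bigl(\bigoplus_{i=1}^k\ZZ/m_i\Bigr)\Big/\ZZ\cdot(1,\dots,1).
\]
We say that $\alpha$ \emph{comes from one fibre} if $\inv(\alpha)$ has a representative with at most one non-zero entry.

\begin{theo}\label{main}
Let $X$ be an elliptic surface as above and $\alpha\in\Br(X)$.
\begin{enumerate}
\item If $\alpha$ does not come from one fibre, then $D^b(X,\alpha)$ has no non-trivial SOD.
\item If $\alpha$ comes from one fibre and the curves $F_i$ are smooth, then there is an exceptional $\alpha$-twisted vector bundle. In particular $D^b(X,\alpha)$ has a non-trivial SOD.
\end{enumerate}
\end{theo}

For example, perform logarithmic transformations of order $m$ along $k\ge3$ smooth fibres of a rational elliptic surface. The resulting surface has $m^{k-1}$ Brauer classes, and exactly $1+k(m-1)$ of them give decomposable categories. Thus there are three indecomposable twists for the multiplicities $(2,2,2,2)$ and two for $(3,3,3)$. In particular the criterion $p_g=q=0$ does not extend to twisted sheaves. We know of no earlier example of an indecomposable $D^b(X,\alpha)$ on a surface with $p_g=q=0$.

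Both indecomposability statements are deduced from the following obstruction.

\begin{theo}\label{rigid}
Let $X$ be a smooth projective complex surface with $K_X$ nef. If $D^b(X,\alpha)$ has a non-trivial SOD, then there is a non-zero $\alpha$-twisted vector bundle $R$ such that
\[
\Ext^1(R,R)=0,\qquad\dim\Hom(R,R)-\dim\Ext^2(R,R)\ge\rk R.
\]
\end{theo}

Two kinds of surfaces with $p_g=q=0$ are not fully settled here: surfaces of general type, and elliptic surfaces with some $F_i$ singular when $\alpha\ne0$ comes from one fibre. For these we ask the following.

\begin{prob}
Suppose that $K_X$ is nef and that $D^b(X,\alpha)$ has a non-trivial SOD. Is there an exceptional $\alpha$-twisted vector bundle on $X$?
\end{prob}

\section{Rigid bundles}\label{rigid bundles}

This section contains the proofs of Theorems \ref{rigid} and \ref{forms}. Sheaves are coherent and $\alpha$-twisted, except that $\sHom(M,N)$ is an ordinary sheaf. Recall that twisted vector bundles of positive rank exist, that $\Ext^i$ between sheaves vanishes for $i>2$, and that $\otimes\,\omega_X[2]$ is a Serre functor. We write $\OO_x$ for the twisted skyscraper sheaf at a closed point $x$. A sheaf $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. Put
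\[
\delta(N,M)=\dim\Hom(N,M)-\dim\Ext^2(N,M),\qquad\delta(M)=\delta(M,M).
\]

Testing an SOD on skyscraper sheaves is the method of \cite{o1}, \cite{ko} and \cite{p}. The next lemma plays the role that \cite[Lemma 7.2]{gkr} plays for curves. The spectral sequence in its proof is used in a similar way for spherical objects in \cite{iu}.

\begin{lem}\label{point}
Let $D^b(X,\alpha)=\langle\mathcal A,\mathcal B\rangle$, and suppose that $\OO_x$ belongs to neither $\mathcal A$ nor $\mathcal B$. Then there is an exact sequence of sheaves
\begin{equation}\label{MN}
0\to M\xrightarrow{\ \iota\ }N\to\OO_x\to0
\end{equation}
with $x\in\Supp M$, $\Ext^1(N,M)=0$ and $\delta(N,M)=0$.
\end{lem}

\begin{proof}
Take the triangle $B\to\OO_x\to A$ with $B\in\mathcal B$ and $A\in\mathcal A$. Both $A$ and $B$ are non-zero. Semi-orthogonality gives
\[
\Hom^*(B,B)\cong\Hom^*(B,\OO_x),\qquad\Hom^*(A,A)\cong\Hom^*(\OO_x,A),
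\]
so $x$ lies in the supports of $A$ and $B$.

Let $j$ be the largest integer with $x\in\Supp H^j(B)$. There is a morphism $B\to\OO_x[-j]$ which is non-zero on $H^j$. By the first isomorphism it factors as $B\to B[-j]\to\OO_x[-j]$. Hence $H^0(B)\to\OO_x$ is non-zero, and so surjective. The long exact cohomology sequence now gives \eqref{MN} with $M=\bigoplus_iH^i(A)$ and $N=\bigoplus_iH^i(B)$.

The spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(H^i(B),H^{i+q}(A))\Rightarrow\Hom(B,A[p+q])=0
\]
has only the columns $p=0,1,2$. Therefore $E_2^{1,q}=0$ and $E_2^{0,q}\cong E_2^{2,q-1}$ for all $q$. Summing over $q$ proves the last two assertions.
\end{proof}

The following lemma is a form of Mukai's lemma \cite[Section 2]{m2}; see also \cite{kuo}.

\begin{lem}\label{mukai}
\leavevmode
\begin{enumerate}
\item Let $T\to N\to Q$ and $T'\to M\to Q'$ be triangles such that $\Hom(T,Q')=\Hom(Q,T'[2])=0$. If $\Hom(N,M[1])=0$, then $\Hom(T,T'[1])=\Hom(Q,Q'[1])=0$.
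\item Let $0\to T\to R\to Q\to0$ be an exact sequence of sheaves with $\Hom(T,Q)=\Hom(T,Q\otimes\omega_X)=0$. If $R$ is rigid, then $T$ and $Q$ are rigid and
\[
\delta(R)=\delta(T)+\delta(Q)+\chi(Q,T)-\chi(T,Q).
\]
\item Let $M\subset N$ be torsion free sheaves with $N/M$ of finite length. If $\Ext^1(N,M)=0$, then $N$ is locally free. In particular, rigid torsion free sheaves are locally free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $\RHom(N,M)$ has a filtration whose graded pieces, from subobject to quotient, are
\begin{gather*}
C_-=\RHom(Q,T'),\qquad C_0=\RHom(T,T')\oplus\RHom(Q,Q'),\\
C_+=\RHom(T,Q').
\end{gather*}
As $H^0(C_+)=H^2(C_-)=0$, the space $H^1(C_0)$ is a subquotient of $\Hom(N,M[1])$.

(2) Apply (1) to two copies of the given sequence. Now $C_-$ has cohomology only in degrees $0,1$, $C_0$ only in degrees $0,2$, and $C_+$ only in degrees $1,2$. Since $R$ is rigid, $H^0(C_0)\to H^1(C_-)$ is surjective and $H^1(C_+)\to H^2(C_0)$ is injective. Hence
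\[
\dim\Hom(R,R)=h^0(C_0)+\chi(Q,T),\quad\dim\Ext^2(R,R)=h^2(C_0)+\chi(T,Q).
\]

(3) Let $V$ be the common double dual. Apply (1) to the triangles $(V/N)[-1]\to N\to V$ and $(V/M)[-1]\to M\to V$. We obtain $\Ext^1(V/N,V/M)=0$. Two sheaves of finite length whose supports meet have $\Hom\ne0$ and $\chi=0$, hence $\Ext^1\neq0$. As $V/N$ is a quotient of $V/M$, it must vanish.
\end{proof}

\begin{lem}\label{torsion}
If $M$ and $N$ are torsion sheaves with $\Ext^1(N,M)=0$, then
\[
\delta(N,M)=\chi(\sHom(N,M))-\chi(\sHom(M,N))-K_X\cdot c_1(\sHom(M,N)).
\]
\end{lem}

\begin{proof}
The groups $H^1(\sHom(N,M))$ and $H^1(\sHom(M,N)\otimes\omega_X)$ embed in $\Ext^1(N,M)$ and in its dual, so they vanish. Both sheaves have dimension at most one. Their Euler characteristics are therefore $\dim\Hom(N,M)$ and $\dim\Ext^2(N,M)$. Now apply Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
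Let $\langle\mathcal A,\mathcal B\rangle$ be a non-trivial SOD.

\begin{claim}
For any sequence \eqref{MN} as in Lemma \ref{point}, the sheaf $M$ has positive rank and has no non-zero subsheaf of finite length.
\end{claim}

\begin{proof}
Let $M_0\subset N_0$ be the maximal subsheaves of finite length of $M$ and $N$. Lemma \ref{mukai}(1) and Serre duality give $\Ext^1(N_0,M_0)=0$. As in the proof of Lemma \ref{mukai}(3), this forces $M_0=0$.

Suppose that $M$ is torsion. The map
\[
\sHom(N,M)\to\sHom(M,N),\qquad\varphi\mapsto\iota\varphi\iota,
\]
is an isomorphism away from $x$. It is injective because $M_0=0$. If it were surjective, then $\iota$ would have a left inverse near $x$, so $N\cong M\oplus\OO_x$ there. But then a non-zero map $M\to\OO_x\subset N$ would not be in the image. Hence the cokernel has positive finite length. Since $K_X$ is nef, Lemma \ref{torsion} gives $\delta(N,M)<0$, a contradiction.
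\end{proof}

It follows that no skyscraper sheaf lies in $\mathcal A$ or $\mathcal B$. Indeed, suppose that $\OO_y\in\mathcal B$. Then every object of $\mathcal A$ is supported away from $y$, so its cohomology sheaves are torsion. By the claim, every $\OO_x$ lies in $\mathcal A$ or in $\mathcal B$. If one lay in $\mathcal A$, all objects of $\mathcal B$ would have torsion cohomology too, and $\mathcal A$ and $\mathcal B$ could not generate a non-zero vector bundle. So all $\OO_x$ lie in $\mathcal B$, and $\mathcal A=0$, contrary to the assumption. The case $\OO_y\in\mathcal A$ is symmetric.

As $X$ is not uniruled, we can choose a point $x$ which lies on no rational curve. Take \eqref{MN} for this point. Let $T'\subset T$ be the torsion subsheaves of $M$ and $N$, and put $R'=M/T'\subset R=N/T$. Lemma \ref{mukai}(1) gives
\[
\Ext^1(T,T')=\Ext^1(R,R')=0.
\]
By Lemma \ref{mukai}(3) and the claim, $R$ is a non-zero vector bundle.

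Let $\nu\colon C\to X$ be the normalization of an irreducible curve in $\Supp T'$, and let $W$ be $\nu^*T'$ modulo torsion. The composite
\[
\sHom(T,T')\to\sEnd(T')\to\nu_*\sEnd(W)\xrightarrow{\mathrm{tr}}\nu_*\OO_C
\]
is surjective at the generic point of $\nu(C)$. Its source is one-dimensional and has $H^1=0$. Hence $H^1(\OO_C)=0$. Since $T'$ has no subsheaf of finite length, our choice of $x$ gives $x\notin\Supp T'$.

There are now two cases.
\begin{itemize}
\item If $T=T'$, then $N$ is locally free at $x$. Applying $\Hom(N,-)$ to \eqref{MN}, we see that $N$ is rigid and $\delta(N)=\delta(N,M)+\rk R=\rk R$.
\item Otherwise $T=T'\oplus\OO_x$ and $R'=R$. Then $N=M\oplus\OO_x$, and $M$ is locally free at $x$. Hence $M$ is rigid and $0=\delta(N,M)=\delta(M)-\rk R$.
\end{itemize}
In either case there is a rigid extension of $R$ by $T'$ with $\delta=\rk R$. By Lemma \ref{mukai}(2), the sheaves $R$ and $T'$ are rigid and
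\[
\rk R=\delta(R)+\delta(T')+\chi(R,T')-\chi(T',R).
\]
Here $\delta(T')\le0$ by Lemma \ref{torsion}, and
\[
\chi(R,T')-\chi(T',R)=-K_X\cdot c_1(\sHom(R,T'))\le0.
\]
Thus $\delta(R)\ge\rk R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Let $R$ be a non-zero twisted vector bundle. If $q>0$, then $R$ is not rigid, since $\OO_X$ is a summand of $\sEnd(R)$. If $p_g>0$, a section of $\omega_X$ embeds $\Hom(R,R)$ in $\Hom(R,R\otimes\omega_X)$, so $\delta(R)\le0$. Hence Theorem \ref{rigid} gives indecomposability when $K_X$ is nef.

If $K_X$ is not nef, then $X$ contains a $(-1)$-curve or is a $\PP^1$-bundle over a curve. In the first case $\alpha$ is trivial on the $(-1)$-curve, and a twisted line bundle on that curve is exceptional in $D^b(X,\alpha)$. In the second case $\Br(X)=0$, and the derived category of the base is a semi-orthogonal component.
\end{proof}

\section{Elliptic surfaces}\label{elliptic}

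From now on $f\colon X\to\PP^1$ is as in Theorem \ref{main}, and we say explicitly when a sheaf is twisted. Put $p_i=f(F_i)$. We use the following facts from \cite[III.8, V.7, V.12]{bhpv}. Each $F_i$ is a smooth elliptic curve or a cycle of rational curves, possibly a single nodal curve. The line bundle $\OO_{F_i}(F_i)$ has order exactly $m_i$. Finally,
\begin{equation}\label{canonical}
\omega_X\cong f^*\OO(k-1)\otimes\OO_X(-F_1-\dots-F_k).
\end{equation}
So $K_X$ is numerically a rational multiple of a fibre, and it is nef if $k\ge2$.

Let $X_\eta$ be the generic fibre. For $p\in\PP^1$ with local parameter $t$, put $\Delta=\Spec\CC[[t]]$ and $X_p=X\times_{\PP^1}\Delta$. We use the same notation for other schemes over $\PP^1$.

We first define $\inv$, following the pattern of Ogg--Shafarevich theory. By Tsen's theorem there is an $\alpha$-twisted line bundle $L_0$ on the geometric generic fibre. Fix also a non-zero twisted vector bundle $V$ on $X$. For a twisted vector bundle $G$ on $X_\eta$, defined over any extension field, set
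\[
\mu(G)=\mu(\sHom(V,G))-\mu(\sHom(V,L_0)),
\]
where the right hand side uses ordinary slopes. Twisted line bundles have integral slopes. By changing $L_0$ we can add any integer to $\mu$.

Since $R^2f_*\mathbb G_m=0$ \cite[Corollaire 3.2]{g}, the class $\alpha$ is trivial \'etale locally on $\PP^1$. So there is a twisted line bundle $L_p$ on each $X_p$. The generic degrees of ordinary line bundles on $X_p$ form the group $m_i\ZZ$ if $p=p_i$, and $\ZZ$ otherwise. Put $a_i=\mu(L_{p_i})$. Then
\[
\inv(\alpha)=(a_1,\dots,a_k)\in\Gamma
\]
is independent of the choices and additive in $\alpha$.

Let $Y_\eta$ be the moduli space of twisted line bundles of slope zero on $X_\eta$. It is a torsor under the Jacobian of $X_\eta$. Over a field with trivial Brauer group, each of its points is represented by a twisted line bundle. Let $Y\to\PP^1$ be its relatively minimal model. A fibre of $Y$ is non-multiple whenever $L_p$ can be chosen of slope zero.

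\begin{lem}\label{curve}
Suppose that all fibres of $Y$ but one are non-multiple, and that the remaining fibre has multiplicity $s\ge1$. Then $Y$ contains a smooth rational curve $C$ of degree $s$ over $\PP^1$ which meets that fibre in a single point.
\end{lem}

\begin{proof}
Write that fibre as $sD$. As $X$ and $Y$ have the same Jacobian, $\chi(\OO_Y)=1$, and the canonical bundle formula gives $K_Y=-D$. By Castelnuovo's criterion $Y$ is rational. Since $K_Y^2=0$, it contains a $(-1)$-curve $C$, and $C\cdot D=1$.
\end{proof}

\begin{cor}
The map $\inv\colon\Br(X)\to\Gamma$ is an isomorphism.
\end{cor}

\begin{proof}
If $\inv(\alpha)=0$, we can arrange that all $a_i$ vanish. Then $Y$ has a section by Lemma \ref{curve}. So there is a twisted line bundle on $X_\eta$, and $\alpha=0$.

Since $p_g=q=0$, we have $\Br(X)\cong H^3(X,\ZZ)\cong H_1(X,\ZZ)$. As $X$ has positive Euler number, $\pi_1(X)$ is the orbifold fundamental group
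\[
\langle\gamma_1,\dots,\gamma_k\mid\gamma_i^{m_i}=\gamma_1\cdots\gamma_k=1\rangle
\]
of the base \cite[Chapter II, Theorem 2.3]{fm}. Hence $\Br(X)$ and $\Gamma$ have the same order.
\end{proof}

For a twisted vector bundle $R$ on $X$, put
\[
\EE=\sEnd(R),\qquad\rho=\rk f_*\EE,\qquad w_i=\operatorname{length}\bigl(f_*\EE/f_*(\EE(-F_i))\bigr).
\]
Then $w_i\le\rho$, and \eqref{canonical} gives
\begin{equation}\label{weights}
\chi(f_*\EE)-\chi(f_*(\EE\otimes\omega_X))=\rho-\sum_{i=1}^k(\rho-w_i).
\end{equation}
If $R$ is rigid, then $H^1(\EE)=H^1(\EE\otimes\omega_X)=0$. By the Leray spectral sequence, the left hand side of \eqref{weights} is then $\delta(R)$. The next proposition bounds $w_i$.

\begin{prop}\label{half}
Let $R$ be a rigid twisted vector bundle which is semistable on $X_\eta$. Suppose that the denominator of $(\mu(R)-a_i)/m_i$ is not prime to $m_i$. Then there is a rigid twisted vector bundle $R_1\subset R$, equal to $R$ away from $F_i$, such that $\delta(R_1)=\delta(R)$ and $w_i(R_1)\le\rho/2$.
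\end{prop}

\begin{proof}
Drop the index $i$. Write $(\mu(R)-a)/m=d/r$ in lowest terms, and choose a prime $\ell$ dividing both $r$ and $m$. Then $\ell\nmid d$, and in particular $d\neq0$. The ordinary bundle $E=R|_{X_p}\otimes L_p^{-1}$ satisfies $\chi(E|_F)=(d/r)\rk E$.

For an ample divisor $H$ and a sheaf $G$ supported on $F$, put $\nu(G)=\chi(G)/(H\cdot c_1(G))$. This is $+\infty$ if $G\neq0$ has finite length. Twisting by $\OO(F)$ or by $\omega_X$ preserves $\nu$. Let $\nu_0=\nu(E|_F)$. The components of $F$ are numerically independent, so we can choose $H$ such that
\[
\frac dr\cdot\frac{H\cdot D}{H\cdot F}\notin\ZZ
\]
for each of the finitely many divisors $0<D\le(\rk E)F$ which are not multiples of $F$. Thus a sheaf of slope $\nu_0$ with $c_1\le(\rk E)F$ has $c_1=nF$ for some $n$, and $r$ divides $n$.

\emph{Step 1: we make $E|_F$ semistable.} Let $\mathcal F$ be the class of sheaves supported on $F$ all of whose non-zero subsheaves have slope less than $\nu_0$. It is closed under subsheaves and extensions. By Langton's theorem \cite[Theorem 2.B.1]{hl}, there is a subsheaf $E^\circ\subset E$ with the same generic fibre such that $E^\circ/tE^\circ$ is semistable. All the sheaves $E^\circ/t^jE^\circ$ are then semistable of slope $\nu_0$. So every map from $E$ to a sheaf in $\mathcal F$ factors through $E/E^\circ$.

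It follows that $E$ has a largest quotient $Q\in\mathcal F$. By maximality, the kernel has no non-zero map to a sheaf in $\mathcal F$. Put $\widetilde Q=Q\otimes L_p$ and $R_1=\ker(R\to\widetilde Q)$. By Lemma \ref{mukai}(2) and (3), the sheaves $R_1$ and $\widetilde Q$ are rigid and $R_1$ is locally free. Since $K_X$ has degree zero on every component of $F$, we have $\chi(\widetilde Q,R_1)=\chi(R_1,\widetilde Q)$, and Lemma \ref{torsion} gives $\delta(\widetilde Q)=0$. Hence $\delta(R_1)=\delta(R)$.

Replace $R$ by $R_1$. Now $E|_F$ has no non-zero quotient in $\mathcal F$, so it is semistable.

\emph{Step 2: the stable factors.} Let $\pi\colon X'\to X_p$ be the normalization of the base change to $\CC[[t^{1/\ell}]]$. It is the cyclic \'etale cover associated with the $\ell$-torsion line bundle $\lambda=\OO((m/\ell)F)$. The curve $F'=\pi^{-1}(F)$ is connected.

\begin{claim}
Every stable factor $G$ of $E|_F$ is of the form $\pi_*G'$, where $c_1(G')$ is a multiple of $F'$, and
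\begin{equation}\label{free}
\sigma^*G'\not\cong G'(jF')
\end{equation}
for all $j\in\ZZ$ and all deck transformations $\sigma\neq1$ of $\pi$.
\end{claim}

\begin{proof}
Write $c_1(G)=nF$, so that $\ell$ divides $n$.

Suppose that $F$ is smooth. By \cite{a}, the bundle $G$ has rank $r$ and degree $d$, and it is invariant under twisting by $r$-torsion line bundles. So $G\cong G\otimes\lambda$, and $G=\pi_*G'$ with $G'$ of rank $r/\ell$ and degree $d$. If \eqref{free} fails, then $G\cong G(jF)$. Taking determinants, we see that $\OO_F(jrF)$ is trivial. Hence $\OO_F((jr/\ell)F)$ is a power of $\lambda|_F$, and its pull-back to $F'$ is trivial. Therefore $\sigma^*\det G'\cong\det G'$. This is impossible, because $\sigma$ is a translation of order $\ell$ and $\ell\nmid d$.

Suppose that $F$ is a cycle. We use the classification of indecomposable torsion free sheaves on $F$ due to Drozd and Greuel \cite{dg}, in the form given in \cite{bbdg}. It implies that a torsion free sheaf with only scalar endomorphisms is $h_*P$, where $P$ is a line bundle on $Z$ and $h\colon Z\to F$ is either a connected cyclic \'etale cover or the projection of a finite chain in the universal cover of $F$. For $G$, the map $h$ has degree $n$ over each component. So $h$ lifts to $h'\colon Z\to F'$, of degree $n/\ell$ over each component. Put $G'=h'_*P$, and suppose that \eqref{free} fails.

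If $Z$ is a chain, then $\OO(F')$ pulls back trivially to $Z$. Thus $\sigma^*G'\cong G'$, and $\dim\End(G)>1$, a contradiction. If $Z$ is a cycle, pull the isomorphism back to $Z$. The Krull--Schmidt theorem gives $\tau^*P\cong P\otimes h^*\OO(jF)$ for a deck transformation $\tau\ne1$ of $h$. So the multidegree of $P$ is $\tau$-invariant. As $\Pic^0(Z/\tau)\to\Pic^0(Z)$ is surjective, $P$ is pulled back from $Z/\tau$. Hence $\tau^*P\cong P$, and again $\dim\End(G)>1$.
\end{proof}

\emph{Step 3: we show that $E\cong E\otimes\lambda^{-1}$.} Let $\mathcal S$ be the set of isomorphism classes of all the sheaves $\sigma^*G'(jF')$ obtained from the claim, now allowing $\sigma=1$. They are stable of slope $\nu_0$ with respect to $\pi^*H$, since their direct images are stable. Let $\Omega$ be the set of orbits in $\mathcal S$ under twisting by $\OO(F')$. By \eqref{free}, the deck group acts freely on $\Omega$.

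Serre duality and Riemann--Roch apply to sheaves supported on $F'$, since the formal neighbourhood of $F'$ also occurs in a smooth projective surface. The canonical bundle of $X'$ is $\OO(-F')$. So if $U,U'\in\mathcal S$ lie in different orbits, then $\Hom(U,U')=\Ext^2(U,U')=0$. Moreover $\chi(U,U')=-c_1(U)\cdot c_1(U')=0$, and hence $\Ext^1(U,U')=0$ as well.

Each $\pi^*E|_{jF'}$ is an iterated extension of members of $\mathcal S$. It therefore splits canonically into summands indexed by $\Omega$. By the theorem on formal functions, $\pi^*E$ splits in the same way, and the deck group permutes its summands freely. Rescaling the summands by suitable roots of unity, we obtain an automorphism of $\pi^*E$ in each eigenspace of
\[
\End(\pi^*E)=\bigoplus_{j\in\ZZ/\ell}\Hom(E,E\otimes\lambda^j).
\]
In particular $E\cong E(-(m/\ell)F)$.

Finally put $A^j=\Hom(E,E(-jF))$. Composition with this isomorphism identifies $A^j/A^{j+1}$ with $A^{j+m/\ell}/A^{j+m/\ell+1}$. As $A^m=tA^0$, we obtain
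\[
\rho=\dim A^0/A^m\ge\ell\dim A^0/A^1=\ell w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $D^b(X,\alpha)$ has a non-trivial SOD. We show that $\alpha$ comes from one fibre. This is clear for $k\le1$, so we may assume that $K_X$ is nef. By Theorem \ref{rigid} there is a rigid twisted vector bundle $R$ with $\delta(R)>0$. Choose one of minimal rank.

Then $R$ is semistable on $X_\eta$. Otherwise, extend the maximal destabilizing subbundle to a saturated subsheaf $T\subset R$, and put $Q=R/T$. As $\omega_X$ is trivial on $X_\eta$, Lemma \ref{mukai}(2) applies. So $T$ and $Q$ are rigid, and they are locally free by Lemma \ref{mukai}(3). The bundle $\sHom(Q,T)$ has positive degree on a fibre, so
\[
\chi(Q,T)-\chi(T,Q)=-K_X\cdot c_1(\sHom(Q,T))\le0.
\]
Thus $\delta(T)>0$ or $\delta(Q)>0$, contradicting minimality.

Suppose that the hypothesis of Proposition \ref{half} holds for two indices. After modifying $R$ along both fibres, we get $\delta(R)\le\rho-\rho/2-\rho/2=0$ from \eqref{weights}, which is absurd. Hence, after renumbering, $(\mu(R)-a_i)/m_i$ has denominator prime to $m_i$ for every $i\ge2$. In particular the denominator of $\mu(R)$ is prime to $m_2\cdots m_k$. Choose an integer $c$ congruent to $\mu(R)$ modulo $m_2\cdots m_k$. Then $a_i\equiv c\pmod{m_i}$ for all $i\ge2$, so $\alpha$ comes from one fibre.
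\end{proof}

\section{Exceptional bundles}\label{exceptional}

It remains to prove Theorem \ref{main}(2). For $\alpha=0$ we take $\OO_X$. So assume that $\alpha\ne0$ comes from one fibre and that all $F_i$ are smooth. After renumbering and changing $L_0$ and the $L_p$, we have $\mu(L_p)=0$ for all $p\neq p_1$. Let $s$ be the order of $a_1$ in $\ZZ/m_1$.

The fibres of $Y$ away from $p_1$ are non-multiple, and the fibre over $p_1$ has multiplicity $s$. To see the latter, normalize the base change of $X_{p_1}$ to $\CC[[t^{1/e}]]$. The result is regular, and its special fibre is $m_1/\gcd(m_1,e)$ times a smooth curve. So the slopes of twisted line bundles over $\CC((t^{1/e}))$ form the set $a_1+(m_1/\gcd(m_1,e))\ZZ$. This set contains $0$ exactly when $s$ divides $e$.

Take $C\subset Y$ as in Lemma \ref{curve}. Its generic point gives a twisted line bundle $\mathcal L$ on $X_\eta\otimes\CC(C)$. Let $G_\eta$ be the direct image of $\mathcal L$ on $X_\eta$. Over an algebraic closure it is a sum of $s$ pairwise non-isomorphic line bundles of the same slope. Hence $\End(G_\eta)=\CC(C)$. We now extend $G_\eta$ over each fibre.

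\begin{prop}\label{local}
For every $p\in\PP^1$, the bundle $G_\eta\otimes\CC((t))$ extends to a twisted vector bundle $G_p$ on $X_p$ with the following properties.
\begin{enumerate}
\item $\End(G_p)=\OO(C_p)$.
\item $\Ext^1(G_p,G_p)$ is a torsion free $\CC[[t]]$-module.
\item If $p=p_i$, then the image of $\End(G_p)$ in $\End(G_p|_{F_i})$ has dimension $1$ for $i=1$, and dimension $s$ for $i\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The case of a non-multiple fibre.} Choose an \'etale neighbourhood $U$ of $p$ over which $f$ has a section and $X_U$ has a twisted line bundle of slope zero. Use this line bundle to trivialize $\alpha$. Then $Y_U$ is the relatively minimal Jacobian fibration of $X_U$.

We apply \cite[Theorem 5.3]{b} over a compactification of $U$. It says that the Poincar\'e bundle extends to a sheaf on $Y_U\times_UX_U$, flat over $Y_U$ with pure one-dimensional fibres, which defines a $U$-linear equivalence $\Phi\colon D^b(Y_U)\to D^b(X_U)$. The object $\Phi(\OO_{C_U})$ is a sheaf, flat over $U$ with pure one-dimensional fibres. So it is a vector bundle, and it extends $G_\eta$. Its relative $\Hom$ and $\Ext^1$ with itself agree with those of $\OO_{C_U}$. These are the direct images of $\OO_{C_U}$ and of the normal bundle of $C_U$. This proves (1) and (2).

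For the multiple fibres, write $F=F_i$ and $m=m_i$. It suffices to find $G_p$ with an action of $\OO(C_p)$ which satisfies (3) and
\begin{equation}\label{bound}
\sum_{j=0}^{m-1}\dim\Hom\bigl(G_p|_F,G_p|_F(-jF)\bigr)\le s.
\end{equation}
Indeed, (1) then holds because $\OO(C_p)$ is normal. Moreover, in the exact sequence
\[
0\to\End(G_p)/t\to\End(G_p|_{mF})\to\ker\bigl(t\colon\Ext^1(G_p,G_p)\to\Ext^1(G_p,G_p)\bigr)\to0
\]
the first term has dimension $s$, and the second has dimension at most $s$ by \eqref{bound}. This gives (2).

\emph{The case $p=p_1$.} Here $C_p=\Spec\CC[[t^{1/s}]]$. The normalization $X'$ of $X_p\times_\Delta C_p$ is a cyclic \'etale cover of $X_p$ of degree $s$. Extend $\mathcal L$ to a twisted line bundle on the regular scheme $X'$, and let $G_p$ be its direct image.

The bundle $(G_p\otimes L_p^{-1})|_F$ is the direct image of a line bundle under a connected \'etale cover, so it is semistable. Its rank $s$ and its degree $-a_1s/m$ are coprime, so it is stable. This gives (3). Each term in \eqref{bound} is at most one. Comparing determinants, we see that it vanishes unless $m$ divides $js$. This proves \eqref{bound}.

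\emph{The case $p=p_i$ with $i\ge2$.} Use $L_p$ to trivialize $\alpha$, so that $J=Y_p$ is the minimal model of the Jacobian. Let $X'\to X_p$ be the normalized base change to $\Delta'=\Spec\CC[[t^{1/m}]]$. Then $X'$ is smooth over $\Delta'$, and the deck group acts on its special fibre $F'$ by translations. Hence $J$ is smooth over $\Delta$, and $J\times_\Delta\Delta'=\Pic^0(X'/\Delta')$. Pull-back defines an isogeny
\[
\varphi\colon\Pic^0(F)\to\Pic^0(F')=J_0
\]
which kills $\OO_F(F)$.

Write a given point $y\in J_0$ as $\varphi(\OO_F(x-x_0))$. Choose formal coordinates $(v,z)$ at $x$ with $t=v^m$, and put $S=\Spec\CC[[t,z]]$. The discs $z=\mathrm{const}$ form a relative Cartier divisor $D$ on $X_p\times_\Delta S$. Let $D_0$ be a fixed disc transversal to $F$ at $x_0$. The pull-back of $\OO(D-D_0)$ to $X'$ defines a morphism $S\times_\Delta\Delta'\to J$. It is invariant under the deck group, because this holds for $t\ne0$. So it descends to a morphism $S\to J$ over $\Delta$. For $t=0$ this is the Abel--Jacobi map followed by $\varphi$. It therefore identifies $S$ with $\Spec\widehat{\OO}_{J,y}$.

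Each connected component of $C_p$ lies in such an $S$. Consequently $\mathcal L$ extends to a line bundle on $X_p\times_\Delta C_p$. Put $Z=C_p\cap J_0$, a scheme of length $s$. The restriction of this line bundle to $F\times Z$ is classified by a map $Z\to\Pic^0(F)$ which lifts the inclusion $Z\subset J_0$. So $Z$ embeds in $\Pic^0(F)$, and it is disjoint from its translates by the non-trivial powers of $\OO_F(F)$.

Let $G_p$ be the direct image of this line bundle on $X_p$. Then $G_p|_F$ is the image of $\OO_Z$ under Mukai's equivalence $D^b(\Pic^0(F))\cong D^b(F)$ \cite{m1}, which turns translations into twists by line bundles. Hence $\End(G_p|_F)=\OO(Z)$, and the terms with $j\ne0$ in \eqref{bound} vanish. This proves (3) and \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Extend $G_\eta$ to a twisted vector bundle $G^\circ$ on $X$. For all but finitely many $p$, the restriction $G^\circ_p$ of $G^\circ$ to $X_p$ has the properties in Proposition \ref{local}. At each remaining point we have $t^nG^\circ_p\subset G_p\subset t^{-n}G^\circ_p$ for large $n$, so we can modify $G^\circ$ along that fibre to agree with $G_p$. Let $G$ be the resulting twisted vector bundle, and put $\EE=\sEnd(G)$.

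By (1), $f_*\EE$ is the direct image of $\OO_C$. So its cohomology is $\CC$, in degree zero. The sheaf $f_*(\EE\otimes\omega_X)$ is a torsion free $f_*\EE$-module of rank one, that is, a line bundle on $C\cong\PP^1$. By (3) we have $w_1=1$ and $w_i=s=\rho$ for $i\ge2$. Thus \eqref{weights} shows that this line bundle has Euler characteristic zero, and so it has no cohomology.

By (2), $R^1f_*\EE$ is locally free. Relative duality therefore gives
\[
R^1f_*\EE\cong f_*(\EE\otimes\omega_X)^\vee\otimes\omega_{\PP^1},
\]
which has no cohomology either. The Leray spectral sequence now yields $\Ext^*(G,G)=\CC$. Hence $\langle G^\perp,\langle G\rangle\rangle$ is an SOD. It is non-trivial, because a skyscraper sheaf is not a sum of shifts of $G$.
\end{proof}

\begin{rem}
For $k\le2$ every Brauer class comes from one fibre. In particular, let $X$ be an Enriques surface with an elliptic fibration whose two half-fibres are smooth, and let $\alpha$ be the non-zero element of $\Br(X)$. The construction above gives an exceptional $\alpha$-twisted vector bundle of rank two.
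\end{rem}

\end{document}
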